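\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bPC}{\mathbf{PC}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\f}{\mathrm{f}}

\title{The character map and homotopy invariance of de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo, Felder and Willwacher proved that the character map, from the
periodic cyclic homology of a deformation quantization of a manifold $M$ to
de Rham cohomology, is compatible with the Gauss--Manin connection. We give a
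short proof. A horizontal family of cycles is the restriction of a single
cycle of the algebra of the whole family. The character of that cycle is a
closed form on $M\times\R$, so its restrictions to the slices are
cohomologous. The argument needs no new configuration space integrals and no
application of Stokes' theorem to the old ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a formal Poisson structure on a manifold $M$. The formality
theorem for cyclic chains \cite{Sh,Do,W1} gives a \emph{character map}
$\chi_\pi$ from the periodic cyclic homology of the quantized algebra of
functions to the de Rham cohomology of $M$. Cattaneo, Felder and Willwacher
\cite[Theorem 1.3]{CFW} showed that, as $\pi$ varies, this map is constant on
families of cycles that are horizontal for Getzler's Gauss--Manin connection.
This reduces the Tamarkin--Tsygan index theorem \cite{TT} to a computation at
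$\pi=0$.

Their proof builds a homotopy out of two families of configuration space
integrals, one of them due to Calaque and Rossi \cite{CR}. It verifies the
homotopy by Stokes' theorem, with eight kinds of boundary strata, and then
carries the connection through each step of the globalization. Willwacher
\cite[Section 9]{W2} later recovered the result by extending the formality
morphisms to homotopy morphisms over the Kontsevich--Soibelman operad. A
formality theorem of that type, for a non-explicit morphism, is due to
Dolgushev, Tamarkin and Tsygan \cite{DTT}.

Here we deduce the theorem from the homotopy invariance of de Rham cohomology.
A family $\pi(t)$ is a Poisson structure on $M\times\R$, and a horizontal
family of cycles comes from one cycle on $M\times\R$. The formulas of
Kontsevich and Shoikhet are the same in every dimension, so they commute with
restriction to the slices $M\times\{\tau\}$. The connection thus disappears at
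the first step and never meets the formality morphism. Besides the formality
theorems themselves and Dolgushev's resolutions, we use only the Cartan
homotopy formula for a $1$-cochain.

The first step is a chain-level form of familiar ideas. Describing the
Gauss--Manin connection through the complex of the total space goes back to
Katz and Oda \cite{KO}; for related descriptions in cyclic homology see Kaledin
\cite{Ka} and Petrov, Vaintrob and Vologodsky \cite{PVV}. The use of the Euler
vector field is borrowed from Goodwillie's proof of nilpotent invariance
\cite{Go}. What appears to be new is the combination of this description with
formality in one more dimension.

Below we fix notation, state the theorem, and reduce it to two propositions.
The first is proved in Section \ref{s-lift}. The second is proved for $\R^d$ in
Section \ref{s-local} and in general in Section \ref{s-global}. Section
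\ref{s-cap}, which is not needed for the theorem, applies the same idea to cap
products.

\subsection{Cyclic chains and the Gauss--Manin connection}\label{ss-chains}
Let $A$ be a unital algebra with product $\mu$. We use normalized Hochschild
cochains $C^p(A)$ and normalized chains $C_{-n}(A)=A\otimes\bar A^{\otimes n}$.
For $A=C^\infty(M)$, cochains are multidifferential, and chains may be taken
either algebraic or as jets along the diagonal. For formal power series, tensor
products are completed. The periodic complex is $PC(A)=C_\bullet(A)((u))$, with
$\deg u=2$ and differential $D=b+uB$.

The dg Lie algebra $C^{\bullet+1}(A)$ acts on $PC(A)$ by operators $L_\phi$,
with the signs of \cite{Do}. Thus $L_\mu=b$ is the usual boundary, and a
$1$-cochain acts by
$L_\phi(a_0,\dots,a_n)=\sum_k(a_0,\dots,\phi(a_k),\dots,a_n)$. For
$\phi\in C^p(A)$ put $\hat I_\phi=I_\phi+uH_\phi$, where
\begin{align*}
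I_\phi(a_0,\dots,a_n)&=(-1)^{p-1}(a_0\phi(a_1,\dots,a_p),a_{p+1},\dots,a_n),\\
H_\phi(a_0,\dots,a_n)&=\sum_{i,j\ge0,\ i+j\le n-p}(-1)^{i(n-p+1)+(j+1)(p-1)}\\
&\qquad(1,a_{n+1-i},\dots,a_n,a_0,\dots,a_j,\phi(a_{j+1},\dots,a_{j+p}),\dots,a_{n-i}).
\end{align*}
The homotopy formula of Rinehart and Getzler \cite{Ri,Ge} reads
\begin{equation}\label{e-cartan}
uL_\phi=[D,\hat I_\phi]+\hat I_{[\mu,\phi]}.
\end{equation}
The theorem requires only $p=1$, and we check that case in the
Appendix.\footnote{The operators $L,I,H$ printed in \cite{CFW} are ours
multiplied by $(-1)^{p-1}$. This makes the printed $L_\mu$ the negative of the
usual boundary, so a sign has to be fixed for $p=2$. Ours is the one for which
solutions of \eqref{e-GM} remain cycles.}

Let $P$ be a dg module over a dg Lie algebra $\mathfrak g$, and let
$\alpha\in\hbar\mathfrak g[[\hbar]]$ be a Maurer--Cartan element. We write
$P_\alpha$ for $P[[\hbar]]$ with $L_\alpha$ added to the differential. If $\Phi$
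is an $L_\infty$-morphism defined on $\mathfrak g$, then
$\Phi_*\alpha=\sum_{m\ge1}\Phi_m(\alpha,\dots,\alpha)/m!$ is again a
Maurer--Cartan element. Polynomial variables are always adjoined \emph{before}
completing in $u$ and $\hbar$.

A Maurer--Cartan element $\gamma\in\hbar C^2(A)[t][[\hbar]]$ is a family of
deformed products $\mu+\gamma(t)$. A family of chains
$c(t)\in PC(A)_{\gamma(t)}$ is \emph{horizontal} for the Gauss--Manin connection
if
\begin{equation}\label{e-GM}
\frac{d}{dt}c(t)+\frac1u\hat I_{\dot\gamma(t)}c(t)=0,
\end{equation}
where $\hat I$ is formed with the product $\mu+\gamma(t)$. As $\dot\gamma$ is
divisible by $\hbar$, a solution is determined by $c(0)$, order by order in
$\hbar$.

\subsection{The character map}
From now on $A=C^\infty(M)$. Let $\Tpoly$ and $\Dpoly$ be the dg Lie algebras of
multivector fields and of multidifferential cochains, and let $\Omega$ be the
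negatively graded space of differential forms. Let
\[
\mU\colon\Tpoly\to\Dpoly,\qquad \mV\colon PC(A)\to(\Omega((u)),ud)
\]
be Kontsevich's $L_\infty$-morphism and the cyclic Shoikhet--Dolgushev morphism
of $L_\infty$-modules over $\Tpoly$. Their construction involves choices, listed
in Section \ref{ss-reminder}. We fix these arbitrarily.

A formal Poisson structure $\pi$ gives the star product $\mu+\mU_*\pi$ and the
chain map
\[
\mV_0^\pi=\sum_{m\ge0}\frac1{m!}\mV_m(\pi,\dots,\pi;\,\cdot\,)\colon
PC(A)_{\mU_*\pi}\to(\Omega((u))[[\hbar]],L_\pi+ud).
\]
Since $L_\pi=[d,\iota_\pi]$ commutes with $\iota_\pi$, we have
$ud\circ e^{\iota_\pi/u}=e^{\iota_\pi/u}\circ(L_\pi+ud)$. So
$e^{\iota_\pi/u}\mV_0^\pi$ sends cycles to closed forms. The induced map to
$H^{-\bullet}(M,\R[[\hbar]])((u))$ is the character map $\chi_\pi$.

\subsection{Families of Poisson structures}\label{ss-families}
Let $\pi\in\hbar\Gamma(M,\wedge^2TM)[t][[\hbar]]$ satisfy $[\pi,\pi]=0$. Put
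$\gamma(t)=\mU_*\pi(t)$, so that $\dot\gamma=\mU_1^{\pi}(\dot\pi)$.

\begin{thm}[{\cite[Theorem 1.3]{CFW}}]\label{t-main}
Let $c(t)\in PC(A)_{\gamma(t)}$ be a horizontal family of cycles of degree
$-n$. Then the class
\[
\chi_{\pi(t)}[c(t)]\in\bigoplus_m H^{n+2m}(M,\R[[\hbar]])\,u^m
\]
does not depend on $t$.
\end{thm}

Let $\bPC=PC(A[t])$, where $A[t]$ is regarded as an algebra over $\R$,
\emph{not} over $\R[t]$. An $n$-chain of $A[t]$ is thus represented by a
polynomial in $t_0,\dots,t_n$, one variable for each slot, whose coefficients
are unnormalized $n$-chains of $A$. Elements of $\Dpoly[t]$ are $t$-linear
cochains of $A[t]$, so they act on $\bPC$. In particular $\bPC_\gamma$ is the
periodic complex of the \emph{total algebra} $(A[t][[\hbar]],\mu+\gamma)$.

For $\tau\in\R$ let $e_\tau$ set all $t_i$ equal to $\tau$. It intertwines
$L_\phi$ and $\hat I_\phi$, for $\phi\in\Dpoly[t]$, with $L_{\phi(\tau)}$ and
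$\hat I_{\phi(\tau)}$, and it is a chain map
$\bPC_\gamma\to PC(A)_{\gamma(\tau)}$. On differential forms, $e_\tau$ denotes
the restriction $t\mapsto\tau$, $dt\mapsto0$.

Theorem \ref{t-main} is the conjunction of the next two statements.

\begin{proposition}\label{p-lift}
If $c(t)$ is horizontal and $c(0)$ is a cycle, there is a cycle
$\bc\in\bPC_\gamma$ with $e_\tau\bc=c(\tau)$ for all $\tau$.
\end{proposition}

\begin{proposition}\label{p-slices}
For every cycle $\bc\in\bPC_\gamma$, the class $\chi_{\pi(\tau)}[e_\tau\bc]$
does not depend on $\tau$.
\end{proposition}

\begin{rem}
Smooth families reduce to polynomial ones, provided the choices are made by
multidifferential operators, so that smoothness is preserved. Indeed, the Taylor
expansions of $\pi(t_0+\hbar t)$ and $c(t_0+\hbar t)$ are polynomial in $t$ at
each order in $\hbar$. Apply the theorem to them and take the term linear in
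$t$. This shows that the derivative of $e^{\iota_{\pi(t)}/u}\mV_0^{\pi(t)}c(t)$
is exact at every $t_0$, so the periods of this form are constant.
\end{rem}

\subsection{The cycle $1$}
The unit is a cycle of the total algebra. Proposition \ref{p-slices} alone,
applied to the family $t\pi$, therefore gives the following.

\begin{corollary}
For every formal Poisson structure $\pi$ one has $\chi_\pi(1)=\chi_0(1)$.
\end{corollary}

The identification of $\chi_0(1)$ with the $\hat A$-genus is a separate
computation with wheel graphs \cite[Section 3]{CFW}. We have nothing to add to
it, or to the deduction of the index theorem in \cite[Section 5]{CFW}.

\section{Horizontal families as cycles of the total algebra}\label{s-lift}

\begin{proof}[Proof of Proposition \ref{p-lift}]
The Euler operator $E=t\partial_t$ is a normalized $1$-cochain of the total
algebra. Writing $\star$ for the product $\mu+\gamma$, we have
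\[
[\mu+\gamma,E](a,a')=Ea\star a'+a\star Ea'-E(a\star a')=-t\dot\gamma(a,a').
\]
Formula \eqref{e-cartan} for the total algebra therefore gives
\[
N:=L_E+\frac1u\hat I_{t\dot\gamma}=\frac1u[D,\hat I_E],
\]
so $N$ commutes with the differential $D$ of $\bPC_\gamma$. The operator $L_E$
multiplies a chain by its total degree in the $t_i$. Hence, for every chain $x$,
\begin{equation}\label{e-N}
e_\tau Nx=\tau\Bigl(\frac{d}{d\tau}+\frac1u\hat I_{\dot\gamma(\tau)}\Bigr)e_\tau x .
\end{equation}

Let $K=\ker e_0$ be the space of chains with no term of degree zero in the
$t_i$. By \eqref{e-N} the image of $N$ lies in $K$. The restriction
$N|_K\colon K\to K$ is invertible, because modulo $\hbar$ it is $L_E$, which is
invertible in positive degrees. Regard $c(0)$ as a chain of $A[t]$ independent
of the $t_i$, and set
\[
\bc=c(0)-(N|_K)^{-1}Nc(0).
\]
Then $N\bc=0$ and $e_0\bc=c(0)$. Since $c(0)$ is a cycle, $D\bc$ lies in $K$.
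Also $ND\bc=DN\bc=0$, so $D\bc=0$. Finally, \eqref{e-N} shows that $e_\tau\bc$
solves \eqref{e-GM}. Its initial value is $c(0)$, so it equals $c(\tau)$.
\end{proof}

\section{Special case: $M=\R^d$}\label{s-local}

In this section $A$ is $C^\infty(\R^d)$ or $\R[[y^1,\dots,y^d]]$. Kontsevich
\cite{Ko} and Shoikhet \cite{Sh} construct the $L_\infty$-morphisms $\mU$ and
$\mV$ for these algebras, and Willwacher \cite{W1} shows that
$\mV\circ B=d\circ\mV$. We need only the shape of their formulas.

The expressions $\mU_m(\eta_1,\dots,\eta_m)(a_1,\dots,a_n)$ and
$\mV_m(\eta_1,\dots,\eta_m;a_0,\dots,a_n)$ are linear combinations of terms
indexed by directed graphs, with coefficients that do not depend on $d$. A graph
has one vertex for each $\eta_j$ and each $a_k$. For $\mV$ it also has a central
vertex, which receives no edges. No edge starts at an $a_k$.

To evaluate a graph, one sums over all labellings of its edges by coordinates.
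The labels of the edges leaving $\eta_j$ select a component of $\eta_j$. An edge
labelled $i$ applies $\partial_i$ to its target, and if it leaves the central
vertex it also contributes a factor $dy^i$. The results at all vertices are
multiplied together.

Let $\bU,\bV$ be these morphisms in dimension $d+1$, with last coordinate $t$.
We apply them to chains of $A[t]$ and to elements of $\Tpoly[t]$, viewed as
multivector fields with no $\partial_t$-component. The formulas preserve the
total degree in $t$, if $dt$ is given degree one. In particular $\bV$ takes
values in $\Omega[t,dt]((u))$.

\begin{lemma}\label{l-restrict}
On $\Tpoly[t]$ the morphism $\bU$ is the $t$-linear extension of $\mU$. For
$\eta_1,\dots,\eta_m\in\Tpoly[t]$ and $x\in\bPC$,
\[
e_\tau\bV_m(\eta_1,\dots,\eta_m;x)=\mV_m(\eta_1(\tau),\dots,\eta_m(\tau);e_\tau x).
\]
\end{lemma}

\begin{proof}
Suppose an edge is labelled $t$. If it leaves some $\eta_j$, the term vanishes.
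If it leaves the central vertex, the term contains $dt$ and is killed by
$e_\tau$. The remaining labellings give the formulas in dimension $d$, with $t$
as a parameter.
\end{proof}

Proposition \ref{p-slices} for the local morphisms follows at once. By the
lemma, $\bU_*\pi=\gamma$, so $\omega=e^{\iota_\pi/u}\bV_0^\pi(\bc)$ is a closed
form on $\R^d\times\R$. Again by the lemma, $e_\tau\omega$ represents
$\chi_{\pi(\tau)}[e_\tau\bc]$. The restrictions of a closed form to the slices
are cohomologous.

\section{General manifolds}\label{s-global}

We run the same argument inside the Fedosov resolutions. This makes it
unnecessary to extend to $M\times\R$ the homotopy inverses that enter $\mV$.

\subsection{The definition of the global morphisms}\label{ss-reminder}
We recall Dolgushev's construction \cite{Do} and its cyclic version \cite{W1}.
Choose a torsion-free connection on $M$. The resolutions $\Tpoly^\f$,
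$\Dpoly^\f$, $\Omega^\f$ and $PC^\f$ consist of differential forms on $M$ with
values in the bundles, associated with the frame bundle, of multivector fields,
cochains, forms and periodic chains of $\R[[y^1,\dots,y^d]]$. Their
differentials are the fibrewise ones plus the Fedosov differential $\nabla$. We
write $\delta=\nabla+ud_y$ for the differential of $\Omega^\f((u))$. The facts we
use are these.

\begin{enumerate}
\item[(a)] In a chart, $\nabla=d_M+L_\xi$, where $\xi$ is a Maurer--Cartan
one-form with values in formal vector fields. A change of chart acts on $\xi$ by
a $GL_d$ gauge transformation.

\item[(b)] Flat lifts give quasi-isomorphisms $\lambda$ from $\Tpoly$, $\Dpoly$,
$\Omega((u))$ and $PC(A)$ to their resolutions. They strictly preserve brackets,
actions and contractions of forms. On chains, $\lambda$ is the flat lift of
functions applied in each slot.

\item[(c)] In every dimension the local morphisms are equivariant under linear
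maps. The components $\mU_m$, $m\ge2$, and $\mV_m$, $m\ge1$, vanish when an
argument is a linear vector field, and $\mU_m$, $m\ge2$, vanishes when all
arguments are vector fields. Consequently the fibrewise morphisms, twisted by
$\xi$, are independent of the chart. They define
$\mU^\f\colon\Tpoly^\f\to\Dpoly^\f$ and $\mV^\f\colon PC^\f\to\Omega^\f((u))$.
\end{enumerate}

Following \cite[Section 4.3]{CFW}, one now chooses an $L_\infty$ homotopy inverse
$h\colon\Omega^\f((u))\to\Omega((u))$ of $\lambda$, an $L_\infty$ homotopy
inverse $G\colon\Dpoly^\f\to\Dpoly$ of $\lambda$, and an $L_\infty$-morphism of
pairs (algebra, module)
\[
\Psi\colon(\Dpoly^\f,PC^\f)\to(\Dpoly^\f[s,ds],PC^\f[s,ds])
\]
that is the identity at $s=0$ and whose algebra part at $s=1$ is $\lambda G$.
Let $\Psi^1$ be the module part at $s=1$. By definition
\[
\mU=G\circ\mU^\f\circ\lambda,\qquad
\mV=h\circ\mV^\f\circ(\Psi^1)^{-1}\circ\lambda,
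\]
with all modules pulled back to $\Tpoly$. It makes no difference below whether
$(\Psi^1)^{-1}$ is a strict inverse or a homotopy inverse.

A formal Poisson structure $\pi$ gives Maurer--Cartan elements
\begin{equation}\label{e-MC}
\hat\pi=\lambda\pi,\qquad \alpha=\mU^\f_*\hat\pi,\qquad
\gamma=G_*\alpha=\mU_*\pi,\qquad \beta=\Psi_*\alpha .
\end{equation}
The element $\beta$ restricts to $\alpha$ at $s=0$ and to $\lambda\gamma$ at
$s=1$. Let $r_0,r_1$ denote these two restrictions, and put
$W=e^{\iota_{\hat\pi}/u}(\mV^\f)_0^{\hat\pi}$. We get chain maps
\begin{equation}\label{e-zigzag}
PC(A)_\gamma\xrightarrow{\ \lambda\ }PC^\f_{\lambda\gamma}
\xleftarrow{\ r_1\ }PC^\f[s,ds]_\beta
\xrightarrow{\ r_0\ }PC^\f_\alpha
\xrightarrow{\ W\ }(\Omega^\f((u))[[\hbar]],\delta).
\end{equation}
Modulo $\hbar$, the maps $r_0$ and $r_1$ are quasi-isomorphisms by the
Poincar\'e lemma in $s$. By $\hbar$-adic completeness they are
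quasi-isomorphisms. On cohomology we have
\begin{equation}\label{e-chi}
\lambda\circ\chi_\pi=W\circ r_0\circ r_1^{-1}\circ\lambda .
\end{equation}
Indeed, twisting respects compositions and homotopies. The twist of $\Psi$ is a
chain map $\psi\colon PC^\f_\alpha\to PC^\f[s,ds]_\beta$ with
$r_0\psi=\mathrm{id}$, and $r_1\psi$ is the twist of $\Psi^1$. So the twist of
$(\Psi^1)^{-1}$ induces $r_0r_1^{-1}$. The twist of $h$ induces $\lambda^{-1}$,
and $\lambda\,e^{\iota_\pi/u}=e^{\iota_{\hat\pi}/u}\lambda$.

\subsection{Proof of Proposition \ref{p-slices}}
Let $\pi$ now depend on $t$. Extend $\lambda$, $\mU^\f$, $G$ and the algebra part
of $\Psi$ linearly over $\R[t]$. Then \eqref{e-MC} defines Maurer--Cartan
elements that are polynomial in $t$ at each order in $\hbar$, and whose values
at $t=\tau$ are the elements attached to $\pi(\tau)$.

Define $\bPC^\f$ like $PC^\f$, with the fibre algebra $\R[[y]]$ replaced by
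$\R[[y]][t]$. It is a module over $\Dpoly^\f[t]$. The flat lift, extended
linearly in $t_0,\dots,t_n$, is a map $\lambda\colon\bPC\to\bPC^\f$ compatible
with the actions.

Next, apply $\bV$ fibrewise and twist it by the same form $\xi$, which does not
involve $t$ or $\partial_t$. The result is independent of the chart by (c) in
dimension $d+1$, since $GL_d\subset GL_{d+1}$ and a vector field linear in $y$ is
linear in $(y,t)$. We obtain a morphism of $L_\infty$-modules over
$\Tpoly^\f[t]$,
\[
\bV^\f\colon\bPC^\f\to(\Omega^\f[t,dt]((u)),\ \delta+u\,dt\,\partial_t).
\]
By Lemma \ref{l-restrict}, $\Tpoly^\f[t]$ acts on the source through the
$t$-linear extension of $\mU^\f$, and $e_\tau$ intertwines $\bV^\f$ with
$\mV^\f$. Putting $\mathbf W=e^{\iota_{\hat\pi}/u}(\bV^\f)_0^{\hat\pi}$, we get
chain maps
\[
\bPC_\gamma\xrightarrow{\ \lambda\ }\bPC^\f_{\lambda\gamma}
\xleftarrow{\ r_1\ }\bPC^\f[s,ds]_\beta
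\xrightarrow{\ r_0\ }\bPC^\f_\alpha
\xrightarrow{\ \mathbf W\ }\Omega^\f[t,dt]((u))[[\hbar]].
\]
Each $e_\tau$ maps this diagram to the diagram \eqref{e-zigzag} for $\pi(\tau)$,
and all the resulting squares commute.

Here too $r_1$ is a quasi-isomorphism. Choose a cycle $z$ with $r_1z$ homologous
to $\lambda\bc$, and let $\omega=\mathbf W r_0z$. By \eqref{e-chi},
$e_\tau\omega$ represents $\lambda\chi_{\pi(\tau)}[e_\tau\bc]$. Write
$\omega=\omega_0(t)+dt\,\omega_1(t)$. Since $\omega$ is closed,
$u\dot\omega_0=\delta\omega_1$, and therefore
\[
e_\tau\omega-e_0\omega=\frac1u\,\delta\int_0^\tau\omega_1(t)\,dt .
\]
As $\lambda$ is injective on cohomology, $\chi_{\pi(\tau)}[e_\tau\bc]$ is
independent of $\tau$. This proves Proposition \ref{p-slices}, and with it
Theorem \ref{t-main}.\qed

\section{Relation to the compatibility with cap products}\label{s-cap}

The extra variable also yields the local identity on which the proof in
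\cite{CFW} rests. Let $\pi$ be a fixed formal Poisson structure on $\R^d$, and
put $D'=L_\pi+ud$. Let $\eta$ be a $p$-vector field with $[\pi,\eta]=0$, and let
$\phi=\mU_1^\pi(\eta)$ be the corresponding cocycle of the star product. We fix
the sign of the first twisted component of $\mV$ by writing the $L_\infty$
relation as
\[
D'\mV_1^\pi(\eta)-(-1)^p\mV_1^\pi(\eta)D=\mV_0^\pi L_\phi-L_\eta\mV_0^\pi .
\]
Together with \eqref{e-cartan} and $[D',\iota_\eta]=uL_\eta$, this shows that
\[
\Delta_\eta=\iota_\eta\mV_0^\pi-\mV_0^\pi\hat I_\phi+u\mV_1^\pi(\eta)
\]
satisfies $D'\Delta_\eta=(-1)^p\Delta_\eta D$.

\begin{proposition}
There is an operator $X$, independent of $u$, such that
$\Delta_\eta=D'X+(-1)^pXD$.
\end{proposition}

\begin{proof}
Form the same operator for the cocycle $t\eta$ on $\R^d\times\R$, and apply it to
a chain $x$ that does not involve $t$. The result has degree one in $t$, so by
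Lemma \ref{l-restrict}
\[
\Delta_{t\eta}x=t\,\Delta_\eta x+dt\,Yx
\]
for some operator $Y$. The coefficient of $dt$ in the identity
$(D'+u\,dt\,\partial_t)\Delta_{t\eta}=(-1)^p\Delta_{t\eta}D$ is
$u\Delta_\eta=D'Y+(-1)^pYD$.

The operator $Y$ has degree at most one in $u$, and its constant term comes from
$\bV_0^\pi I_{t\phi}x$. In $I_{t\phi}x$ the variable $t$ occurs only in slot $0$,
so a factor $dt$ requires an edge from the central vertex to that slot. Such
graphs have weight zero, because Shoikhet measures angles at the centre from
that very vertex. Hence $Y=uX$.
\end{proof}

At $u=0$ this is the compatibility with cap products of Calaque and Rossi
\cite{CR} for $(\R^d,\pi)$. The full identity is the counterpart of
\cite[Proposition 1.4(2)]{CFW}, with the ordinary contraction in place of the
modified one used there.

\appendix
\section{Signs in the homotopy formula}

We verify \eqref{e-cartan} for a $1$-cochain $\phi$, for which
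$[\mu,\phi](a,a')=\phi(a)a'+a\phi(a')-\phi(aa')$. In order $u^0$, all terms of
$(bI_\phi+I_\phi b)(a_0,\dots,a_n)$ cancel except
$(a_0[\mu,\phi](a_1,a_2),a_3,\dots,a_n)$, so $[b,I_\phi]=-I_{[\mu,\phi]}$. In
order $u^2$, $BH_\phi=H_\phi B=0$ by normalization.

For order $u$, let $\sigma(a_0,\dots,a_n)=(-1)^n(a_n,a_0,\dots,a_{n-1})$, let
$\kappa$ insert $1$ in front of a chain, and let $\phi_k$ apply $\phi$ in slot
$k$. Let $b'$ be $b$ without its last term, so that
$b\kappa=1-\sigma-\kappa b'$. On $n$-chains, $B=\kappa\sum_{i=0}^n\sigma^i$ and
$H_\phi=\kappa S$, where $S=\sum_{k=1}^n\sum_{i=0}^{n-k}\sigma^i\phi_k$. Thus
\[
bH_\phi=\sum_{k=1}^n(1-\sigma^{n-k+1})\phi_k-\kappa b'S,\qquad
I_\phi B=\phi_0+\sum_{k=1}^n\sigma^{n-k+1}\phi_k ,
\]
and so $bH_\phi+I_\phi B=L_\phi-\kappa b'S$.

In $H_\phi b-\kappa b'S$, the terms in which $\phi$ does not touch the two
entries being multiplied cancel in pairs, just as in the standard identity
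$b'\sum\sigma^i=(\sum\sigma^i)b$. The terms containing $a_0\phi(a_1)$ sum to
$-BI_\phi$. The remaining terms contain $\phi(a_j)a_{j+1}$, $a_j\phi(a_{j+1})$ or
$\phi(a_ja_{j+1})$ with $1\le j<n$, and they sum to $-H_{[\mu,\phi]}$. Hence
$[b,H_\phi]+[B,I_\phi]+H_{[\mu,\phi]}=L_\phi$, as required.

\end{document}
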